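\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ke}{\varepsilon}
\newcommand{\ka}{\alpha}
\newcommand{\ba}{{\boldsymbol{\alpha}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\WmodG}{W/\!\!/\G}

\begin{document}

\title[Genus zero quasimap wall-crossing]{A short proof of genus zero quasimap wall-crossing}
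\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciocan-Fontanine and Kim proved a genus zero wall-crossing formula for
$\ke$-stable quasimaps to a GIT quotient which carries a torus action with
isolated fixed points, and for the theories twisted by convex bundles. We give
a short proof of their theorem. We cut each torus-fixed quasimap along the
chain joining its first two markings, and find that the $S$-operator depends on
$\ke$ and on the primary insertions only through a single cohomology class.
Wall-crossing is then a change of variables. The proof uses no graph spaces,
master spaces, polynomiality or uniqueness lemma, and it gives the formula for
the entire $S$-operator.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let a reductive group $\G$ act on a complex affine variety $W$ with at worst
lci singularities, and let $\theta$ be a character of $\G$. Assume that the
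stable and semistable loci agree, are nonempty and smooth, and carry a free
$\G$-action. Put $X=W/\!\!/_\theta\G$. For each stability parameter
$0+\le\ke\le\infty$, the theory of \cite{CKM} provides moduli stacks
$\mathrm{Q}^\ke_{g,k}(X,\beta)$ of $\ke$-stable quasimaps, with virtual
classes, evaluation maps $ev_j$ and cotangent classes $\psi_j$. The value
$\ke=\infty$ gives Gromov--Witten theory.

Ciocan-Fontanine and Kim \cite{CK} conjectured that the genus zero theories for
different $\ke$ differ by a change of variables which generalizes the mirror
map. Their main result \cite[Theorem 1.2.2]{CK} establishes this under the
following hypothesis, which we keep throughout:
\begin{quote}
\emph{A torus $\T$ acts on $W$, commuting with $\G$, and $X^\T$ is finite.}
\end{quote}
The purpose of this paper is to give a simpler proof. As in \cite{CK}, the
target need not be projective or semi-positive, and its one-dimensional orbits
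may move in families.

\subsection{Wall-crossing}
Let $K$ be the fraction field of $H^*_\T(\mathrm{pt},\QQ)$, and let
$H=H^*_\T(X,\QQ)\otimes K$ be the localized equivariant cohomology. It is the
algebra of $K$-valued functions on $X^\T$. Choose a basis $\{\gamma_i\}$ of $H$
and write $\bt=\sum_it_i\gamma_i$. The $S$-operator sends $\gamma\in H$ to
\begin{equation}\label{S def}
S^\ke_\bt(z)(\gamma)=\gamma+\sum_{(m,\beta)\ne(0,0)}\frac{q^\beta}{m!}
(ev_1)_*\left(\frac{ev_2^*\gamma\,\prod_{j=3}^{m+2}ev_j^*\bt}{z-\psi_1}
\cap[Q]\right),
\end{equation}
where $[Q]$ is the virtual class of $Q=\mathrm{Q}^\ke_{0,2+m}(X,\beta)$ and the
fraction is expanded in $1/z$. The mirror map $\tau^\ke$ is defined by
\[
S^\ke_\bt(z)(\one)=\one+\frac{\tau^\ke(\bt)}{z}+O(1/z^2).
\]
In terms of quasimap invariants and the dual basis $\{\gamma^i\}$, it is
\[
\tau^\ke(\bt)=\bt+\sum_i\gamma_i\sum_{\beta\ne0,\ m\ge0}\frac{q^\beta}{m!}
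\langle\gamma^i,\one,\bt,\dots,\bt\rangle^\ke_{0,2+m,\beta}.
\]
For a convex $\G$-representation $E$, the twisted versions of these series are
obtained by inserting an Euler class in $[Q]$, see \S\ref{twisting}.

\begin{Thm}\label{Main}
For every $\ke\ge0+$ there is an equality of operators
\[
S^\ke_\bt(z)=S^\infty_{\tau^\ke(\bt)}(z),
\]
both in the untwisted theory and in the theory twisted by any convex
$\G$-representation. If $X$ is projective, the non-equivariant versions hold as
well.
\end{Thm}

Applying the two sides to $\one$ gives \cite[Theorem 1.2.2]{CK}. We also obtain
the more general \cite[Theorem 7.3.1]{CK}. For $\gamma=\one+O(q)$, let
$\tau^\ke_\gamma(\bt)=\bt+O(q)$ be the coefficient of $1/z$ in
$S^\ke_\bt(z)(\gamma)$.

\begin{Cor}\label{general}
For any $\ke_1,\ke_2$, the transformation
$\tau=(\tau_\gamma^{\ke_1})^{-1}\circ\tau_\gamma^{\ke_2}$ does not depend on
$\gamma$, and $S^{\ke_1}_{\tau(\bt)}(z)=S^{\ke_2}_\bt(z)$.
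\end{Cor}

\subsection{The idea of the proof}
In a $\T$-fixed quasimap, the torus rotates each component of the chain from
the first marking to the second with some weight. We cut the curve wherever
this weight changes. A piece of nonzero weight is an honest map with no further
markings, so it sees neither $\ke$ nor $\bt$. A piece of weight zero can be
complicated, but both of its ends map to the same point of $X$. A linear
equivalence of divisors then shows that all contributions of such pieces are
monomials in one series $u^\ke=\bt+O(q)$. Hence
\[
S^\ke_\bt(z)=\mathbb{S}(q,u^\ke,z)
\]
for a series $\mathbb{S}$ independent of $\ke$. The Theorem follows by
inverting $u^\infty$.

Besides standard intersection theory, we use the foundations of quasimap theory
(including the splitting axiom), the localization isomorphism for equivariant
Chow groups, and the string equation for stable maps. No result of \cite{CK}
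enters the proof.

\subsection{Relation to earlier work}
The proof in \cite{CK}, extended to orbifolds in \cite{CCK}, follows Givental's
method \cite{Giv1}. It obtains a recursion from $\T$-localization. It obtains a
polynomiality property from a second localization, on graph spaces, using line
bundles constructed through contraction morphisms. A uniqueness lemma then
combines the two. We keep two ideas from the first step: cutting a fixed curve
at a breaking node, as in Okounkov and Pandharipande \cite{OP}, and the
observation \cite[\S7.4.3]{CK} that the non-contracted unbroken pieces do not
depend on $\ke$. Lemmas \ref{cut} and \ref{edge} are versions of these. The
other steps are replaced by the direct computation in Lemma \ref{vertex}.

For stable maps, the components of $u^\infty$ are Givental's canonical
coordinates, and organizing localization sums around them is his idea, see
\cite[\S12]{Giv1} and \cite{Giv2}. It has recently been used for GKM manifolds
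in \cite{Mil} and for the quintic in \cite[\S2.3.2]{Atom}. Kim and Lho
\cite[\S2.1]{KL} use similar local series for $\ke=0+$, and derive an
exponential formula for them from the uniqueness lemma of \cite{CK}. Our
divisor relation is a form of the one found by Lee and Pandharipande \cite{LP}
for stable maps. What we add is that this relation determines the weight zero
contributions for all $\ke$ at once, and that wall-crossing then needs nothing
more.

Other proofs of wall-crossing use a degeneration of virtual cycles \cite{CK3},
twisted graph spaces \cite{CJR,Wang}, or a master space of curves with
entangled tails \cite{Zhou}. Zhou's theorem covers all targets and all genera,
which our argument does not. The operator form of Theorem \ref{Main} is also
what one obtains by combining his formula with the Dijkgraaf--Witten relations
\cite{DW} for two-point functions, so we claim novelty only for the proof.

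\section{Quasimaps with two distinguished markings}

We work over $\CC$. Chow groups are $\T$-equivariant, with rational
coefficients.

\subsection{The moduli spaces}\label{moduli}
We recall what is needed from \cite{CKM}. A prestable quasimap is a map $f$
from a prestable pointed curve $C$ to $[W/\G]$ which sends only finitely many
points outside $X$, none of them a node or a marking. These are its \emph{base
points}. The character $\theta$ gives a $\T$-equivariant line bundle $L_\theta$
on $[W/\G]$. The quasimap is \emph{$\ke$-stable} if
$\omega_C(\sum x_j)\otimes(f^*L_\theta)^\ke$ is ample and each base point has
length at most $1/\ke$. A nonzero effective class $\beta$ has
$\beta(L_\theta)>0$, and there are finitely many effective classes with
$\beta(L_\theta)$ below any given bound.

For $(m,\beta)\ne(0,0)$, the stack $Q=\mathrm{Q}^\ke_{0,2+m}(X,\beta)$ is
separated, Deligne--Mumford and of finite type, and its evaluation maps are
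proper. It is open in the stack of all maps from prestable curves to $[W/\G]$.
Its perfect obstruction theory is restricted from that stack, and so is given
by the same formula for all $\ke$. For $\beta=0$ we have
$Q=\overline{M}_{0,2+m}\times X$, with its fundamental class.

We call the positive integer $n=m+\beta(L_\theta)$ the \emph{degree} of $Q$.

\subsection{Splitting}
The \emph{spine} of a genus zero curve $C$ is the chain of components joining
$x_1$ to $x_2$. The \emph{spine nodes} are the nodes which separate $x_1$ from
$x_2$.

Let $\fM$ be the smooth stack of two-pointed prestable curves of genus zero.
Let $\xi:\fM\times\fM\to\fM$ glue the second marking of the first curve to the
first marking of the second. This map is finite and unramified, and its fiber
over a curve is the set of spine nodes. Its normal line bundle has first Chern
class $-\psi_2'-\psi_1''$. Here and below, single and double primes refer to
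the halves containing $x_1$ and $x_2$ respectively.

Consider the map $Q\to\fM$ which remembers $(C,x_1,x_2)$, without stabilizing.
The base change of $\xi$ along it is
\[
\xi:D=\coprod Q'\times_XQ''\longrightarrow Q.
\]
The union runs over all ways to distribute the class $\beta$ and the markings
$x_3,\dots,x_{m+2}$ between two $\ke$-stable halves. Their degrees satisfy
$n=n'+n''$. If $\Delta$ denotes the diagonal of $X$, the splitting axiom states
that
\begin{equation}\label{splitting}
\xi^![Q]=\sum\Delta^!([Q']\times[Q'']).
\end{equation}
See \cite[\S6]{CKM} and \cite[\S2.3.3]{CK2}. Since nodes are not base points,
the proof is the one for stable maps in \cite{Beh}.

\subsection{Twisted theories}\label{twisting}
We view a $\G$-representation $E$ as a vector bundle on $[W/\G]$, with a chosen
$\T$-linearization. It is \emph{convex} if $H^1(C,f^*E)=0$ for all genus zero
quasimaps. Suppose that $E$ is convex and that $\cO(k)$ is a summand of $f^*E$
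on a component of $C$. Composing with a double cover of that component gives
$H^1(\PP^1,\cO(2k))=0$, so $k\ge0$. If $C=C'\cup_pC''$ with $x_1\in C'$, there
is an exact sequence
\[
0\to f^*E|_{C''}(-p)\to f^*E(-x_1)\to f^*E|_{C'}(-x_1)\to0.
\]
By induction on the number of components, $H^1(C,f^*E(-x_1))=0$. Hence
$E_Q=\pi_*(f^*E(-x_1))$ is a vector bundle on $Q$, where $\pi$ is the universal
curve. The same sequence gives $\xi^*\re(E_Q)=\re(E_{Q'})\re(E_{Q''})$.

In the twisted theory we put $[Q]=\re(E_Q)\cap[Q]^{\vir}$. Then
\eqref{splitting} still holds, and $[Q]$ is unchanged for $\beta=0$. Since
$\re(\pi_*f^*E)=\re(E_Q)\,ev_1^*\re(E)$, the series \eqref{S def} is now the
series twisted by $\re(\pi_*f^*E)$ with the factor $\re(E|_X)$ removed. This is
the twisted $S$-operator of \cite[\S7.2.1]{CK}. We never use the Poincar\'e
pairing, so $\re(E|_X)$ need not be invertible. From now on we treat the
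twisted and untwisted theories together.

In both theories the string equation for stable maps gives
\begin{equation}\label{string}
\tau^\infty(\bt)=\bt.
\end{equation}
Indeed, if $\ke=\infty$ and $(m,\beta)\ne(1,0)$, then $[Q]$ and the maps $ev_j$
for $j\ne2$ are pulled back along the morphism forgetting $x_2$. The
corresponding term of $\tau^\infty$ therefore vanishes.

\subsection{A divisor relation}
Let $h$ be the equivariant first Chern class of $L_\theta|_X$.

\begin{Lemma}\label{divisor}
For every Chow class $c$ on a $\T$-invariant closed substack of $Q$, the
following relations hold on that substack:
\begin{align*}
(n\psi_1+ev_1^*h-ev_2^*h)\cap c&=\xi_*(n''\,\xi^!c),\\
(n\psi_2+ev_2^*h-ev_1^*h)\cap c&=\xi_*(n'\,\xi^!c).
\end{align*}
\end{Lemma}

\begin{proof}
By symmetry it suffices to prove the first relation. Let $\fP$ be the stack of
curves $(C,x_1,x_2)\in\fM$ with a line bundle $N$ of degree $n$. It is smooth
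over $\fM$. Let $\fD_k\subset\fP$ be the divisor of curves with a spine node
such that $N$ has degree $k$ on the half containing $x_2$. We claim that
\begin{equation}\label{Pic}
\mathbb{L}_1^{\otimes n}\otimes x_1^*N\cong
x_2^*N\otimes\cO\Big(\sum_kk\,\fD_k\Big),
\end{equation}
where $\mathbb{L}_1$ is the cotangent line at $x_1$.

Since $\fP$ is smooth, we may remove the codimension two locus of curves with
more than one node. Write each remaining singular curve as $C'\cup C''$ with
$x_1\in C'$. The components $C''$ on which $N$ has degree $k$ sweep out a
Cartier divisor $\cC''_k$ in the universal curve. On the fibers which it meets,
this divisor has degree $1$ on $C'$ and $-1$ on $C''$. Therefore
\[
N\Big(-nx_1+\sum_kk\,\cC''_k\Big)
\]
has degree zero on every component of every fiber. As the genus is zero, it is
pulled back from the base. Its restrictions along $x_1$ and $x_2$ are thus
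isomorphic, and they are the two sides of \eqref{Pic}.

Now pull back \eqref{Pic} along the map $[Q/\T]\to\fP$ defined by the
equivariant line bundle $N=f^*L_\theta(x_3+\dots+x_{m+2})$. We have
$c_1(x_i^*N)=ev_i^*h$ for $i=1,2$, and $N$ has degree $n''$ on the half
containing $x_2$. Finally, $\fD_k$ is a normal crossings divisor whose branches
are parametrized by $\xi$. Intersection with $\sum k\fD_k$ is therefore the
operation $c\mapsto\xi_*(n''\xi^!c)$.
\end{proof}

\section{$\T$-localization along the spine}

\subsection{Localized classes}
Let $Y$ be a separated Deligne--Mumford stack of finite type with a
$\T$-action, and let $Y^\T$ be its reduced fixed substack. A finite cover of
$\T$ acts trivially on $Y^\T$. We pass to such covers without comment, so that
weights are rational characters. The localization theorem states that
push-forward is an isomorphism
\begin{equation}\label{localization}
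A_*^\T(Y^\T)\otimes K\xrightarrow{\ \sim\ }A^\T_*(Y)\otimes K.
\end{equation}
See \cite[Theorem 5.3.5]{Kr} in rank one and \cite{AKLPR1,AKLPR2} in general.

The stack $Q^\T$ is proper, since $ev_1$ is proper and $X^\T$ is finite. Let
$c_Q$ be the class on $Q^\T$ which pushes forward to $[Q]$. We will not need
its description in terms of virtual normal bundles.

A glued quasimap is $\T$-fixed exactly when both halves are, so
$D^\T=\xi^{-1}(Q^\T)=\coprod(Q')^\T\times_X(Q'')^\T$ as sets. Gysin maps
commute with proper push-forward. Thus \eqref{splitting}, together with the
injectivity of \eqref{localization} for $D$, gives the equality
\begin{equation}\label{local splitting}
\xi^!c_Q=\sum\Delta^!(c_{Q'}\times c_{Q''})
\end{equation}
of classes on $D^\T$. It may be restricted to any open and closed part of
$D^\T$.

\subsection{Fixed loci}
The torus acts on the domain of a $\T$-fixed quasimap. This action fixes all
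nodes, markings and base points, and makes the rational map to $X$ equivariant.
Let $C_1,\dots,C_l$ be the components of the spine, where $C_i$ joins $p_{i-1}$
to $p_i$, with $p_0=x_1$ and $p_l=x_2$. Let $w_i$ be the weight of the
cotangent line of $C_i$ at $p_{i-1}$. Its cotangent line at $p_i$ then has
weight $-w_i$. There are two cases.
\begin{enumerate}
\item[(a)] If $w_i\ne0$, then $p_{i-1}$ and $p_i$ are the only fixed points of
$C_i$. So $C_i$ carries no other nodes or markings, and no base points.
\item[(b)] If $w_i=0$, then $\T$ acts trivially on $C_i$. Away from its base
points, $C_i$ maps to the finite set $X^\T$. So $f(p_{i-1})=f(p_i)$.
\end{enumerate}

\begin{Def}
A spine node $p_i$ is \emph{breaking} if $w_i\ne w_{i+1}$. The \emph{type} of
the quasimap is the sequence $\ba=(\ka_1,\dots,\ka_r)$ obtained from
$(w_1,\dots,w_l)$ by replacing each run of equal entries by a single entry.
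\end{Def}

The type is locally constant on $Q^\T$. To see this, write a family of fixed
curves formally near a node as $xy=s$, where $x,y$ are $\T$-eigenfunctions and
$s$ is a function on the base. At a breaking node $xy$ has nonzero weight while
$s$ is invariant, so $s=0$. Thus breaking nodes persist in nearby fibers. The
weights at $x_1$ and at all persisting nodes are locally constant, so smoothing
other nodes does not change the type.

Let $F_\ba\subset Q^\T$ be the open and closed locus of type $\ba$. On it,
\[
\psi_1=\ka_1+\bar\psi_1,\qquad\psi_2=-\ka_r+\bar\psi_2,
\]
where the classes $\bar\psi_i$ are non-equivariant and hence nilpotent. For
$a,b\ge0$, define a power series in $q$ and $\bt$ with values in
$\mathrm{End}_K(H)$ by
\[
V_\ba^{a,b}(\gamma)=\sum_{(m,\beta)\ne(0,0)}\frac{q^\beta}{m!}(ev_1)_*
\Big(\bar\psi_1^a\bar\psi_2^b\,ev_2^*\gamma\prod_{j=3}^{m+2}ev_j^*\bt
\cap c_Q|_{F_\ba}\Big).
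\]
We write $F_\ka$ and $V_\ka^{a,b}$ when $\ba=(\ka)$. By the definition of
$c_Q$,
\begin{equation}\label{S by type}
S^\ke_\bt(z)=\mathrm{Id}+\sum_\ba\sum_{a\ge0}
\frac{V_\ba^{a,0}}{(z-\ka_1)^{a+1}}.
\end{equation}

In series of this kind, the right-hand side of \eqref{local splitting} produces
the composition of the operators attached to the two halves. Indeed, $\Delta^!$
composes the two correspondences, and the $\binom{m}{m'}$ ways to distribute
the markings turn $1/m!$ into $1/(m'!\,m''!)$.

\subsection{Cutting at a breaking node}

\begin{Lemma}\label{cut}
For a type $\ba=(\ka_1,\dots,\ka_r)$ with $r\ge2$,
\[
V_\ba^{a,b}=\sum_{i,j\ge0}\frac{\binom{i+j}{i}}{(\ka_1-\ka_2)^{i+j+1}}\,
V_{\ka_1}^{a,i}\circ V_{(\ka_2,\dots,\ka_r)}^{j,b}.
\]
\end{Lemma}

\begin{proof}
Let $B\subset\xi^{-1}(F_\ba)$ be the open and closed locus where the two halves
have types $(\ka_1)$ and $(\ka_2,\dots,\ka_r)$. All pairs of halves with these
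types occur in $B$. A spine node gives a point of $B$ exactly when it is the
first breaking node. Hence $B\to F_\ba$ is finite and unramified, with one
point in each geometric fiber. It is therefore a surjective closed immersion,
and so an isomorphism because $F_\ba$ is reduced.

By the excess intersection formula, the restriction of \eqref{local splitting}
to $B$ reads
\[
(-\psi_2'-\psi_1'')\cap c_Q|_{F_\ba}=
\sum\Delta^!\big(c_{Q'}|_{F_{\ka_1}}\times
c_{Q''}|_{F_{(\ka_2,\dots,\ka_r)}}\big).
\]
The class $-\psi_2'-\psi_1''=\ka_1-\ka_2-\bar\psi_2'-\bar\psi_1''$ is
invertible because $\ka_1\ne\ka_2$. Dividing by it and expanding in
$\bar\psi_2'$ and $\bar\psi_1''$ gives the formula.
\end{proof}

\subsection{Pieces of nonzero weight}

\begin{Lemma}\label{edge}
For $\ka\ne0$, the operator $V_\ka^{a,b}$ is $O(q)$ and depends on neither
$\bt$ nor $\ke$.
\end{Lemma}

\begin{proof}
By (a), a quasimap of type $(\ka)$ has $m=0$, has no base points, and its
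domain equals its spine. These conditions define an open substack $U\subset Q$.
On such a domain $\omega_C(x_1+x_2)$ has degree zero on each component, so
$\ke$-stability says only that no component is contracted. Thus $U$, the class
$[Q]|_U$ and the locus $F_\ka\subset U^\T$ are the same for all $\ke$. By
\eqref{localization} for $U$, so is $c_Q|_{F_\ka}$.
\end{proof}

\subsection{Pieces of weight zero}
A quasimap of type $(0)$ may have base points, further markings, and arbitrary
trees attached to its spine. All we use about it is that $ev_1=ev_2$ on $F_0$,
which follows from (b). By the projection formula, $V_0^{a,b}$ is then
multiplication by an $H$-valued series, with which we identify it. Put
\[
u^\ke(q,\bt)=V_0^{0,0}.
\]

\begin{Lemma}\label{vertex}
We have $u^\ke=\bt+O(q)$ and
\begin{equation}\label{vertex formula}
V_0^{a,b}=\frac{(u^\ke)^{a+b+1}}{a!\,b!\,(a+b+1)}.
\end{equation}
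\end{Lemma}

\begin{proof}
For $\beta=0$ every fixed quasimap has type $(0)$, so
\[
u^\ke|_{q=0}=\sum_{m\ge1}\frac{\bt^m}{m!}\int_{\overline{M}_{0,2+m}}1=\bt.
\]

Let $\partial$ be the derivation which multiplies $q^\beta\prod t_i^{k_i}$ by
$\beta(L_\theta)+\sum k_i$. It multiplies the contribution of $Q$ by its degree
$n$. Apply Lemma \ref{divisor} to $c=\psi_1^a\psi_2^b\cap c_Q|_{F_0}$. The
terms involving $h$ cancel, since $ev_1=ev_2$. Moreover, $\xi^{-1}(F_0)$ is the
locus where both halves have type $(0)$. Using \eqref{local splitting}, we get
\[
\partial V_0^{a+1,b}=V_0^{a,0}\cdot\partial V_0^{0,b},\qquad
\partial V_0^{a,b+1}=(\partial V_0^{a,0})\cdot V_0^{0,b}.
\]
The operator $\partial$ is injective on series with no constant term. So these
equations determine all $V_0^{a,b}$ from $u=V_0^{0,0}$, by induction on $a+b$.
The expressions in \eqref{vertex formula} satisfy the first equation, because
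\[
\partial\left(\frac{u^{a+b+2}}{(a+1)!\,b!\,(a+b+2)}\right)
=\frac{u^{a+1}}{(a+1)!}\;\partial\left(\frac{u^{b+1}}{(b+1)!}\right).
\]
They satisfy the second by symmetry.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}
Applying Lemma \ref{cut} repeatedly in \eqref{S by type} gives
\begin{equation}\label{chain}
S^\ke_\bt(z)=\mathrm{Id}+\sum
\frac{V_{\ka_1}^{a_1,b_1}\circ\dots\circ V_{\ka_r}^{a_r,b_r}}
{(z-\ka_1)^{a_1+1}}
\prod_{i=1}^{r-1}
\frac{\binom{b_i+a_{i+1}}{b_i}}{(\ka_i-\ka_{i+1})^{b_i+a_{i+1}+1}},
\end{equation}
where the sum is over all types $(\ka_1,\dots,\ka_r)$ and all $a_i,b_i\ge0$
with $b_r=0$.

Let $v$ be a formal variable in $H$. Define $\mathbb{S}(q,v,z)$ as the
right-hand side of \eqref{chain}, with each $V_0^{a,b}$ replaced by
multiplication by $v^{a+b+1}/(a!\,b!\,(a+b+1))$. This is a well-defined power
series in $q$ and $v$. Indeed, each factor has positive degree in $(q,v)$, and
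only finitely many triples $(\ka,a,b)$ contribute below any given degree, by
the finiteness statements of \S\ref{moduli} and the nilpotence of the
$\bar\psi_i$.

By Lemma \ref{edge}, $\mathbb{S}$ involves neither $\ke$ nor $\bt$. By Lemma
\ref{vertex},
\[
S^\ke_\bt(z)=\mathbb{S}(q,u^\ke(q,\bt),z)\qquad\text{for every }\ke.
\]
Both $u^\ke$ and $u^\infty$ have the form $\bt+O(q)$. So there is a unique
series $\sigma=\bt+O(q)$ with $u^\infty(q,\sigma)=u^\ke(q,\bt)$, and it
satisfies
\[
S^\ke_\bt(z)=S^\infty_\sigma(z).
\]
Apply both sides to $\one$ and compare the coefficients of $1/z$. By
\eqref{string} we find $\tau^\ke(\bt)=\tau^\infty(\sigma)=\sigma$. This proves
the equivariant statement, twisted or not.

If $X$ is projective, then $H^*_\T(X,\QQ)$ is a free
$H^*_\T(\mathrm{pt},\QQ)$-module which specializes to $H^*(X,\QQ)$. Take
$\{\gamma_i\}$ to be a basis of this module. By \eqref{S def}, all coefficients
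of $S^\ke$, $S^\infty$ and $\tau^\ke$ are then polynomials in the equivariant
parameters. Setting these parameters to zero gives the non-equivariant
statement.\qed

\subsection{Proof of Corollary \ref{general}}
Put $\rho=(\tau^{\ke_1})^{-1}\circ\tau^{\ke_2}$. Theorem \ref{Main} gives
\[
S^{\ke_1}_{\rho(\bt)}(z)=S^\infty_{\tau^{\ke_2}(\bt)}(z)=S^{\ke_2}_\bt(z).
\]
Applying this to $\gamma$ and taking the coefficient of $1/z$, we obtain
$\tau_\gamma^{\ke_1}\circ\rho=\tau_\gamma^{\ke_2}$. Hence $\tau=\rho$.\qed

\begin{Rmk}
The big $J^\ke$-function is defined using graph spaces, and it factors as
$J^\ke=S^\ke_\bt(z)(P^\ke)$ with $P^\ke$ a power series in $z$
\cite[Theorem 5.4.1]{CK}. Combining this with Theorem \ref{Main} gives
$J^\ke=S^\infty_{\tau^\ke(\bt)}(z)(P^\ke)$. So \cite[Theorem 7.3.4]{CK}, which
places $J^\ke$ on Givental's Lagrangian cone, also follows. Its hypothesis on
one-dimensional orbits is not needed, and its change of variables is
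$\tau^\ke$.
\end{Rmk}

\end{document}
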